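# Spectral rigidity of quasiconvex subsets of free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray proved that a finite union of cosets of finitely generated infinite-index subgroups of $F_N$ is not spectrally rigid. We determine the spectrally rigid sets in a much larger class, which contains all quasiconvex subsets, hence all rational subsets, and all cosets of normal subgroups. Such a set is rigid if and only if every cyclically reduced primitive word occurs, up to inversion, as a subword of one of its elements. Otherwise its lengths are constant on a $(2N-3)$-dimensional family of trees, and this dimension is optimal. For rational subsets, rigidity is decidable.

## 1. Introduction

Let $F$ be a free group of rank $N\ge2$. Let $\mathrm{cv}_N$ be unprojectivized Outer space and $\overline{\mathrm{cv}}_N$ its closure. A set $\Sigma\subseteq F$ is *spectrally rigid* if the translation lengths $(\|\sigma\|_T)_{\sigma\in\Sigma}$ determine $T\in\mathrm{cv}_N$. It is *strongly spectrally rigid* if they determine $T\in\overline{\mathrm{cv}}_N$.

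The set $\Sigma$ has *property $\mathcal W$* if, for some basis of $F$ and some element $a$ of that basis, only bounded powers of $a$ occur in the cyclically reduced forms of the elements of $\Sigma$.

### Previous results

Finite sets are not spectrally rigid, by Smillie and Vogtmann [SV] for $N\ge3$ and by Cohen, Lustig and Steiner [CLS] for $N=2$. Smillie and Vogtmann construct isospectral families of volume-one graphs. As I recall, they obtain $2N-5$ parameters; this figure is used here only for comparison. Kapovich [K] and Ray [R1] showed that these constructions apply to every set with property $\mathcal W$.

The main theorem of Ray [R2] concerns a finite union $\bigcup g_iH_i$ of cosets of finitely generated subgroups. It says that three conditions are equivalent: all $H_i$ have infinite index, the union has property $\mathcal W$, and the union is not spectrally rigid. Ray also proved that cosets of nontrivial normal subgroups are strongly spectrally rigid.

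The following sets are also known to be spectrally rigid:

- the primitive elements, and many other automorphic orbits [CFKM];
- the prefixes of almost every infinite reduced word [K] (the proof uses that every reduced word occurs in it);
- coamenable subgroups [CR];
- subgroups with full limit set ([WXY], which also describes independent work of Hao);
- sets of conjugacy classes whose density among classes of length at most $n$ decays more slowly than $n^{-1/2}$ [C].

Kapovich [K] proposed the problem of characterizing spectrally rigid sets. We solve it for the following class.

### Admissible sets

Fix a basis $\mathcal A$. Identify elements of $F$ with reduced words and with vertices of the Cayley tree, whose metric is $d(g,h)=|g^{-1}h|$. Write $\operatorname{Pre}(\Sigma)$ for the set of prefixes of elements of $\Sigma$, and $\operatorname{Sub}(\Sigma)$ for the set of subwords of elements of $\Sigma\cup\Sigma^{-1}$. Write $g\wedge h$ for the longest common prefix of $g$ and $h$.

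A set $\Sigma$ is *quasiconvex* if $\operatorname{Pre}(\Sigma)$ lies in a bounded neighbourhood of $\Sigma$. One example is the set of prefixes of an infinite reduced word. Since $[1,gh]\subseteq[1,g]\cup g[1,h]$, quasiconvexity is preserved by finite unions, products, and passage to the generated submonoid. So every *rational* subset, that is, every set built from finite sets by these operations, is quasiconvex. This includes the unions of cosets in Ray's theorem.

Call a subgroup $H$ *uniformly branching* if
$$B(H)=\{h\wedge h':h,h'\in H\}$$
is quasiconvex. The set $B(H)$ consists of $H$ and the branch points of its convex hull. Finitely generated subgroups are uniformly branching. So are subgroups with full limit set, including nontrivial normal subgroups, because their convex hull is the whole tree.

A set is **admissible** if it is a finite union of quasiconvex sets and of products $g_0H_1g_1\cdots H_kg_k$ with all $H_i$ uniformly branching.

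### Isospectral dimension

The space $\mathrm{cv}_N$ is a disjoint union of open cones $\mathbb R_{>0}^{E(\Gamma)}$, indexed by marked graphs $\Gamma$ with all valences at least three. On such a cone,
$$\|g\|_\ell=\langle v_\Gamma(g),\ell\rangle,$$
where $v_\Gamma(g)$ counts how often the immersed loop representing $g$ crosses each unoriented edge. So the fibres of $\ell\mapsto(\|\sigma\|_\ell)_{\sigma\in\Sigma}$ in a cone are convex.

Let $\operatorname{iso}(\Sigma)$ be the largest dimension of such a fibre, over all cones. Define $\operatorname{iso}_1(\Sigma)$ in the same way using only graphs of volume one.

### New results

**Theorem 1.** For an admissible set $\Sigma\subseteq F$, the following are equivalent.

- (a) $\Sigma$ is spectrally rigid.
- (b) $\operatorname{Sub}(\Sigma)$ contains every cyclically reduced primitive word.
- (c) $\Sigma$ does not have property $\mathcal W$.
- (d) If $T,T'\in\mathrm{cv}_N$ and $\sup_{\sigma\in\Sigma}\bigl|\|\sigma\|_T-\|\sigma\|_{T'}\bigr|<\infty$, then $T=T'$.
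- (e) $\operatorname{iso}(\Sigma)<2N-3$.

If $\operatorname{Sub}(\Sigma)=F$, then (d) holds for all $T,T'\in\overline{\mathrm{cv}}_N$, so $\Sigma$ is strongly spectrally rigid.

Thus property $\mathcal W$ is the only obstruction to rigidity for admissible sets. The last assertion contains Ray's theorem on normal subgroups. The theorem also turns Kapovich's result into an exact criterion: the prefixes of an infinite reduced word form a rigid set if and only if each cyclically reduced primitive word, or its inverse, occurs in that word.

**Theorem 2.** Let $\Sigma\subseteq F$ be arbitrary.

1. If $\Sigma$ has property $\mathcal W$, then $\operatorname{iso}(\Sigma)\ge2N-3$ and $\operatorname{iso}_1(\Sigma)\ge2N-4$. For $N\ge3$, such families exist among graphs without separating edges.
2. If $\Sigma$ spans a subspace of dimension $r$ in $H_1(F;\mathbb Z/2)$, then $\operatorname{iso}(\Sigma)\le3N-3-r$ and $\operatorname{iso}_1(\Sigma)\le3N-4-r$.

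In particular, both bounds in (1) are equalities when $\Sigma$ has property $\mathcal W$ and spans $H_1(F;\mathbb Z/2)$. For an admissible set spanning $H_1(F;\mathbb Z/2)$, the isospectral dimension is either $0$ or exactly $2N-3$.

The next theorem strengthens Ray's main theorem directly.

**Theorem 3.** Let $E$ be a finite union of products $g_0H_1g_1\cdots H_kg_k$, with all the subgroups finitely generated.

1. If one of the subgroups has finite index, then $E$ is strongly spectrally rigid.
2. Otherwise $\operatorname{iso}(E)\ge2N-3$, with equality if $E$ spans $H_1(F;\mathbb Z/2)$. Moreover, for every admissible $\Sigma$, the set $\Sigma\cup E$ is spectrally rigid if and only if $\Sigma$ is.

**Theorem 4.** There is an algorithm which, given $N$ and a finite automaton defining a rational subset of $F$, decides whether that subset is spectrally rigid.

Section 7 shows that the uniform bounds in the definitions of "quasiconvex" and "uniformly branching" cannot be relaxed, even to bounds that grow arbitrarily slowly.

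## 2. Preliminaries

We use three known facts about trees.

- **(F1)** A tree in $\overline{\mathrm{cv}}_N$ is determined by its translation length function [CM].
- **(F2)** The set of primitive elements is spectrally rigid [CFKM].
- **(F3)** *Bounded backtracking* [BFH, GJLL]. For $T\in\overline{\mathrm{cv}}_N$ and $o\in T$, the distance from $uo$ to $[o,uvo]$ is uniformly bounded over all products $uv$ that are reduced as written.

We also use the following elementary observation, which follows by induction on $m$.

- **(F4)** Every subword of the reduced form of a product of $m$ reduced words is a concatenation of at most $m$ subwords of the factors.

**Lemma 2.1.** Let $w\ne1$ be cyclically reduced and let $v\in F$. There are $k\ge0$ and $z\in F$ such that, for all $n\ge k$, the word $w^{n-k}z$ is cyclically reduced as written and conjugate to $w^nv$.

*Proof.* The ends $w^{-\infty}$ and $vw^{+\infty}$ are distinct. Otherwise $w^{-1}$ and $vwv^{-1}$ would have the same attracting end and the same translation length. They would then be equal, because stabilizers of ends are cyclic. But no nontrivial element of $F$ is conjugate to its inverse.

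For large $j$, the vertices $w^{-j},w^{-j+1},vw^{j-1},vw^j$ therefore lie in this order on the line joining these ends. So the reduced form $z$ of $w^jvw^j$ begins and ends with $w$. Take $k=2j$. ∎

The next lemma is the change-of-basis argument of [R1, R2]. It holds for any choice of the basis $\mathcal A$.

**Lemma 2.2.** Let $\Sigma\subseteq F$ be arbitrary. Let $w$ be a cyclically reduced primitive word with $w^n\notin\operatorname{Sub}(\Sigma)$ for some $n\ge1$, and let $\mathcal B$ be a basis containing $w$. Then only bounded powers of the letter $w$ occur in the $\mathcal B$-reduced forms of elements of $\Sigma$. In particular, $\Sigma$ has property $\mathcal W$.

*Proof.* By stability of quasigeodesics, there is an integer $R$ such that, for every $\sigma$, each vertex of the $\mathcal B$-geodesic from $1$ to $\sigma$ is within $d$-distance $R$ of the $\mathcal A$-geodesic $[1,\sigma]$.

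Suppose $w^k$ occurs in the $\mathcal B$-form of $\sigma\in\Sigma$. Then two vertices $h$ and $hw^k$ are within $R$ of $[1,\sigma]$. So all of $[h,hw^k]$, except at most $R$ edges at each end, lies in $[1,\sigma]$. Hence $|k|<n+2R$. ∎

## 3. From translation lengths to subwords

Fix $T,T'\in\overline{\mathrm{cv}}_N$ with basepoints $o,o'$, and put
$$D(g)=d_T(o,go)-d_{T'}(o',go'),\qquad \Delta(g)=\|g\|_T-\|g\|_{T'}=\lim_{n\to\infty}\frac{D(g^n)}n .$$
The main step towards Theorem 1 is the following.

**Proposition 3.1.** If $\Sigma$ is admissible and $\Delta$ is bounded on $\Sigma$, then $D$ is bounded on $\operatorname{Sub}(\Sigma)$.

We have $D(g^{-1})=D(g)$. By the triangle inequality and (F3), there are constants $L,C$ such that
$$|D(gs)-D(g)|\le L|s|\quad\text{for all }g,s,\tag{1}$$
$$|D(uv)-D(u)-D(v)|\le C\quad\text{if $uv$ is reduced as written.}\tag{2}$$
Applying (2) to powers gives
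$$|D(w)-\Delta(w)|\le C\quad\text{if $w$ is cyclically reduced.}\tag{3}$$
Write each $g\ne1$ as a reduced product $c(g)\,w\,c(g)^{-1}$ with $w$ cyclically reduced, and put $c(1)=1$. Then
$$|D(g)-\Delta(g)-2D(c(g))|\le3C.\tag{4}$$

**Lemma 3.2.** For fixed $g,s,t\in F$, we have $\Delta(sg^nt)=|n|\Delta(g)+O(1)$ for $n\in\mathbb Z$.

*Proof.* We may assume that $g\ne1$ and, replacing $g$ by its inverse if necessary, that $n\ge0$. After conjugation, it suffices to consider $w^nv$, where $w$ is a cyclically reduced conjugate of $g$ and $v$ is fixed. By Lemma 2.1, (2) and (3), for large $n$,
$$\Delta(w^nv)=D(w^{n-k}z)+O(1)=D(w^{n-k})+O(1)=n\Delta(w)+O(1).\qquad∎$$

The difficulty in Proposition 3.1 is the term $D(c(g))$ in (4), since $c(g)$ may be long. The next lemma shows that two nearby elements can both have long conjugating parts only if one of these parts is essentially periodic.

For $s\ne1$, put
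$$Z_s=\{c\in F:|c^{-1}sc|\le3|s|\}.$$
This set lies within bounded distance of the axis of $s$, hence of $\langle s\rangle$. Since $c(s^n)=c(s)$ for $n\ne0$, (1) and (4) give
$$\Delta(s)=0\ \Longrightarrow\ D\text{ is bounded on }Z_s.\tag{5}$$

**Lemma 3.3.** For every $g\in F$ and $s\ne1$, at least one of $c(g)$ and $c(gs)$ lies in $Z_s$.

*Proof.* Let $c$ be the shorter of the two. If $|c|\le|s|$, then $c\in Z_s$.

Suppose $|c|>|s|$. Since $|g|\ge2|c|$, the reduced words $g$ and $gs$ share their first $|c|$ letters. So the four reduced words $g$, $g^{-1}$, $gs$ and $s^{-1}g^{-1}$ all begin with $c$.

Left multiplication by $s^{-1}$ cannot cancel the whole prefix $c$ of $g^{-1}$. Hence the reduced form of $s^{-1}c$ is also a prefix of $s^{-1}g^{-1}$. The lengths of the two prefixes $c$ and $s^{-1}c$ differ by at most $|s|$. So $|c^{-1}sc|=d(s^{-1}c,c)\le|s|$. ∎

**Lemma 3.4.** Let $X\subseteq F$, and let $S\subseteq F\setminus\{1\}$ be finite. Assume that:

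- for each $g\in X$ there is $s\in S$ with $gs\in X$;
- $\Delta$ is bounded on $X$;
- $D$ is bounded on $\operatorname{Pre}(X)\cap Z_s$ for each $s\in S$.

Then $D$ is bounded on $X$.

*Proof.* Given $g\in X$, choose $s\in S$ with $gs\in X$. By Lemma 3.3, some $h\in\{g,gs\}$ has $c(h)\in\operatorname{Pre}(X)\cap Z_s$. Then (4) bounds $D(h)$ uniformly, and (1) bounds $D(g)$. ∎

*Proof of Proposition 3.1.* It suffices to treat each member of the finite union separately. By (2) and the symmetry of $D$, a bound on $\operatorname{Pre}(X)$ gives a bound on $\operatorname{Sub}(X)$.

*Quasiconvex sets.* Let $X$ be quasiconvex with constant $K$, and let $\Delta$ be bounded on $X$. We may assume that $X$ is infinite. A geodesic between two points of $X$ lies in $\operatorname{Pre}(X)$. So any two points of $X$ are joined by a chain in $X$ with steps of length at most $2K+1$. The first hypothesis of Lemma 3.4 therefore holds with $S=\{s:0<|s|\le2K+1\}$.

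To check the third hypothesis, fix $s\in S$. If $\operatorname{Pre}(X)\cap Z_s$ is finite, there is nothing to prove. Otherwise, infinitely many powers of $s$ lie within a fixed distance of $X$. So there is a single $t\in F$ with $s^nt\in X$ for infinitely many $n$. Lemma 3.2 gives $\Delta(s)=0$, and (5) applies.

Thus $D$ is bounded on $X$. By (1) and quasiconvexity, it is bounded on $\operatorname{Pre}(X)$.

*Products.* Let $X=g_0H_1g_1\cdots H_kg_k$ with each $H_i$ uniformly branching, and let $\Delta$ be bounded on $X$. Fix a nontrivial factor $H=H_i$. The set $X$ contains $pHq$ for some $p,q\in F$. So $\Delta$ vanishes on $H$, by Lemma 3.2.

Choose $s\in H\setminus\{1\}$. By (5) and Lemma 3.4 with $S=\{s\}$, the function $D$ is bounded on $H$. For $h,h'\in H$, three applications of (2) give
$$\bigl|D(h)+D(h')-D(h^{-1}h')-2D(h\wedge h')\bigr|\le3C.$$
So $D$ is bounded on $B(H)$. By uniform branching and (1), it is bounded on $\operatorname{Pre}(H)$, hence on $\operatorname{Sub}(H)$.

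This holds for every factor. By (F4) and (2), $D$ is bounded on $\operatorname{Sub}(X)$. ∎

## 4. Proof of Theorem 2

In the cone of a marked graph $\Gamma$, every fibre has dimension
$$|E(\Gamma)|-\operatorname{rank}\{v_\Gamma(\sigma):\sigma\in\Sigma\}.\tag{6}$$
For volume-one fibres, the same formula holds after adjoining the vector $\mathbf 1=(1,\dots,1)$ to the set.

### The upper bounds

The reduction of $v_\Gamma(\sigma)$ modulo $2$ is the class of $\sigma$ in the cycle space
$$H_1(\Gamma;\mathbb Z/2)\subseteq(\mathbb Z/2)^{E(\Gamma)}.$$
Integer vectors that are independent modulo $2$ are independent over $\mathbb R$. So the rank in (6) is at least $r$. Since $|E(\Gamma)|\le3N-3$, we get $\operatorname{iso}(\Sigma)\le3N-3-r$.

If $\Gamma$ is not trivalent, then $|E(\Gamma)|\le3N-4$. If $\Gamma$ is trivalent, then $\mathbf 1$ is not a cycle modulo $2$, so adjoining it gives rank at least $r+1$. In both cases, volume-one fibres have dimension at most $3N-4-r$.

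### The lower bounds

Assume that $\Sigma$ has property $\mathcal W$. By (6), it suffices to find a trivalent marked graph, without separating edges if $N\ge3$, on which the vectors $v_\Gamma(\sigma)$ have rank at most $N$. We may apply automorphisms to $\Sigma$, since this amounts to changing markings.

The *turns* of a nonempty cyclically reduced word $z_1\cdots z_n$ are the pairs $\{z_i^{-1},z_{i+1}\}$, with indices modulo $n$. The turns of $\Sigma$ are those of the cyclic reductions of its nontrivial elements.

**Step 1: restricting the turns.** In the spirit of [SV], we first twist by large powers of the letter whose powers are bounded.

Let $a,x_2,\dots,x_N$ be a basis witnessing $\mathcal W$, and put $Y=\{x_2,\dots,x_N\}^{\pm1}$. There is $M$ such that each element of $\Sigma$ is conjugate either to a power of $a$ or to a cyclically reduced word
$$y_1a^{k_1}\cdots y_ma^{k_m},\qquad y_j\in Y,\quad |k_j|\le M.$$
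Choose $q:Y\to\mathbb Z$ with $|q(y)-q(y')|>M$ whenever $y\ne y'$. Apply the automorphism
$$a\mapsto a,\qquad y\mapsto a^{q(y)}\,y\,a^{-q(y^{-1})}\quad(y\in Y).$$
In the cyclic word, $k_j$ becomes $k_j+q(y_{j+1})-q(y_j^{-1})$. If $y_{j+1}\ne y_j^{-1}$, this is nonzero by the choice of $q$. If $y_{j+1}=y_j^{-1}$, it equals $k_j$, which is nonzero because the word was cyclically reduced. So we may assume:

> (i) Every turn of $\Sigma$ contains $a$ or $a^{-1}$.

If $N\ge3$, next apply the automorphism $x_N\mapsto x_2ax_N$ that fixes the other generators. By (i), no cancellation occurs in the cyclic words, and (i) remains true. Now every $x_N$ is preceded by $a$, and every $x_N^{-1}$ is followed by $a^{-1}$. So we may also assume:

> (ii) If $N\ge3$, the only possible turn of $\Sigma$ containing the letter $x_N$ is $\{a^{-1},x_N\}$.

**Step 2: the graph.** Let $P$ be a path with vertices $0,1,\dots,2N-3$. Assign a vertex $p(z)$ to each letter $z$ as follows. For $N=2$, put $p(x_2^{\pm1})=0$ and $p(a^{\pm1})=1$. For $N\ge3$, put
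$$p(a^{-1})=p(x_N)=0,\qquad p(a)=1,\qquad p(x_N^{-1})=2N-3,$$
$$p(x_i)=2i-2,\qquad p(x_i^{-1})=2i-1\qquad(2\le i\le N-1).$$
For each generator $x$, attach an edge $e_x$ from $p(x)$ to $p(x^{-1})$, and write $e_{x^{-1}}$ for its reverse. The resulting graph $\Gamma$ is trivalent, and collapsing $P$ defines a marking. For $N\ge3$, the cycle $P\cup e_{x_N}$ passes through every vertex, so $\Gamma$ has no separating edge.

The immersed loop of a cyclically reduced word $z_1\cdots z_n$ consists of the edges $e_{z_i}$, joined by the segments $[p(z_i^{-1}),p(z_{i+1})]$ of $P$.

**Step 3: the lengths.** Give $\Gamma$ edge lengths $\ell$, and let $d_P$ denote distance along $P$. Put $\omega(z)=d_P(p(z),1)$, with one exception: for $N\ge3$, put $\omega(x_N)=-d_P(0,1)$. We claim that every turn $\{z,z'\}$ of $\Sigma$ satisfies
$$d_P(p(z),p(z'))=\omega(z)+\omega(z').\tag{7}$$
For $N\ge3$ and the turn $\{a^{-1},x_N\}$, both sides are zero. By (ii), no other turn contains the exceptional letter. By (i) and the definition of $p$, the segment $[p(z),p(z')]$ of any other turn contains the vertex $1$. This proves (7).

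Let $n_x(\sigma)$ be the number of occurrences of $x^{\pm1}$ in the cyclic reduction of $\sigma\in\Sigma$. Summing (7) around the loop gives
$$\|\sigma\|_\ell=\sum_{x\in\{a,x_2,\dots,x_N\}}n_x(\sigma)\bigl(\ell(e_x)+\omega(x)+\omega(x^{-1})\bigr).$$
The $N$ expressions in parentheses are linear forms in $\ell$ that do not depend on $\sigma$. So the vectors $v_\Gamma(\sigma)$ have rank at most $N$. ∎

## 5. Proofs of Theorems 1 and 3

*Proof of Theorem 1.* If (a) holds, then $\operatorname{iso}(\Sigma)=0$, which gives (e). Theorem 2 gives (e)⇒(c), and Lemma 2.2 gives (c)⇒(b). Clearly (d)⇒(a).

It remains to prove (b)⇒(d). Suppose $\Delta$ is bounded on $\Sigma$. By Proposition 3.1, $D$ is bounded on $\operatorname{Sub}(\Sigma)$. By (b), (3) and conjugacy invariance, $\Delta$ is bounded on the set of all primitive elements.

Let $w$ be primitive, and let $v$ be another element of a basis containing $w$. All the elements $w^nv$ are primitive, so Lemma 3.2 gives $\Delta(w)=0$. Hence $T=T'$ by (F2).

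Finally, suppose that $\operatorname{Sub}(\Sigma)=F$, and allow $T,T'\in\overline{\mathrm{cv}}_N$. Proposition 3.1 shows that $D$ is bounded on $F$. So $\Delta=0$, and $T=T'$ by (F1). ∎

For Theorem 3 we need a primitive word that contains a prescribed power of a letter and cannot be read in any of the subgroups. Ray finds unreadable primitive words using laminations of fully irreducible automorphisms. We use instead a minimal-rank argument, of a kind familiar in automata theory.

**Lemma 5.1.** Fix a basis $a,x_2,\dots,x_N$, an integer $M\ge1$, and finitely many finitely generated subgroups of infinite index. There is a positive primitive word $u$ that contains $a^M$ and does not lie in $\operatorname{Sub}(H)$ for any of these subgroups $H$.

*Proof.* Let $G$ be the disjoint union of their Stallings graphs. It is a finite folded graph in which every word of every $\operatorname{Sub}(H)$ labels a path. Reading a word $u$ defines a partial injection of the vertex set of $G$. Let $I(u)$ be its domain and $J(u)$ its image, and put $\rho(u)=|I(u)|=|J(u)|$. For positive words,
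$$\rho(uv)=|J(u)\cap I(v)|\le\min\{\rho(u),\rho(v)\}.$$

Consider bases $(u_1,\dots,u_N)$ consisting of positive words, with $u_1$ containing $a^M$. One example is $(a^Mx_2,a,x_3,\dots,x_N)$. Choose such a basis minimizing $\sum\rho(u_i)$.

For $i\ne j$, replacing $u_i$ by $u_iu_j^2$ gives another such basis. Hence
$$\rho(u_i)\le\rho(u_iu_j^2)\le\min\{\rho(u_iu_j),\rho(u_j^2)\}\le\rho(u_j).$$
By symmetry, all the numbers $\rho(u_i)$ and $\rho(u_iu_j)$, including those with $i=j$, are equal. So $J(u_i)=I(u_j)$ for all $i,j$. Call this common set $V$.

Each $u_i$ permutes $V$. Since the $u_i$ form a basis, this defines an action of $F$ on $V$. Suppose $V$ contains a vertex $v$. The stabilizer of $v$ has finite index, and each of its elements is represented by a closed path at $v$. So it lies in a conjugate of one of the given subgroups, a contradiction. Thus $V$ is empty, and $u=u_1$ works. ∎

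*Proof of Theorem 3.* (1) Suppose that $\Delta$ vanishes on $E$ and that a factor $H$ has finite index. By Lemma 3.2, $\Delta$ vanishes on $H$. Every element of $F$ has a positive power in $H$, so $\Delta=0$. Now apply (F1).

(2) Let $\Sigma$ be admissible and not spectrally rigid; we allow $\Sigma=\varnothing$. By Theorem 1 and Lemma 2.2, there are a basis, a letter $a$ and an integer $M$ such that $a^M\notin\operatorname{Sub}(\Sigma)$ in that basis. Work in this basis from now on.

Let $u$ be the word that Lemma 5.1 gives for the subgroups occurring in $E$. Then $u\notin\operatorname{Sub}(\Sigma)$.

We claim that $u^n\notin\operatorname{Sub}(E)$ for large $n$. Otherwise, by (F4), $u^n$ is a concatenation of a bounded number of pieces, each lying in some $\operatorname{Sub}(H_i)$ or $\operatorname{Sub}(\{g_i\})$. For large $n$, some piece contains $u$ and is longer than all the $g_i$. This contradicts the choice of $u$.

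By Lemma 2.2, $\Sigma\cup E$ has property $\mathcal W$. By Theorem 2, $\operatorname{iso}(\Sigma\cup E)\ge2N-3$, so $\Sigma\cup E$ is not rigid. Conversely, a superset of a rigid set is rigid. Taking $\Sigma=\varnothing$ gives the lower bound for $E$, and Theorem 2(2) gives the equality statement. ∎

For example, the subgroup $\langle a^3,x_2,\dots,x_N\rangle$ has isospectral dimension exactly $2N-3$.

## 6. Proof of Theorem 4

Let $A=\mathcal A^{\pm1}$. By Benois' theorem [B], the reduced words representing a rational subset $\Sigma$ form an effectively computable regular language. Regular languages are effectively closed under Boolean operations, formal inversion, taking subwords and cyclic rotation. So we can compute the regular language $R$ of cyclically reduced words having a rotation outside $\operatorname{Sub}(\Sigma)$.

By Theorem 1, $\Sigma$ is rigid if and only if $R$ contains no primitive word. Theorem 4 therefore follows from the next proposition, whose rank-two case is due to Silva and Weil [SW].

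**Proposition 6.1.** Given a regular language $R$ of cyclically reduced words that is closed under rotation, one can decide whether $R$ contains a primitive word.

We generate the primitive words by insertions, with no cancellation. For $a\in A$ and $Q\subseteq A\setminus\{a,a^{-1}\}$, let $\varepsilon$ be the indicator function of $Q$. For a nonempty word, not necessarily reduced, define
$$\theta_{a,Q}(z_1\cdots z_n)=\prod_{i=1}^n z_i\,a^{\varepsilon(z_{i+1})-\varepsilon(z_i^{-1})},\qquad z_{n+1}=z_1.$$
This word represents a conjugate of the image of $z_1\cdots z_n$ under the automorphism $z\mapsto a^{\varepsilon(z)}za^{-\varepsilon(z^{-1})}$. Rotating the input rotates the output.

Let $\mathcal L$ be the set of words obtained from single letters by finite sequences of these operations. Every word in $\mathcal L$ represents a primitive element.

The next lemma rests on the fact that a Whitehead reduction of a primitive word can be chosen so that it only deletes letters; compare Ascari [A].

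**Lemma 6.2.** Every cyclically reduced primitive word $w$ has a rotation in $\mathcal L$.

*Proof.* We use induction on $|w|$, and may assume $|w|>1$. The word $w$ is primitive in the free factor generated by the letters it involves, and this factor has rank at least two.

Consider the Whitehead graph of $w$. Its vertices are these letters and their inverses, and its edges are the turns of $w$. It has no loops and no isolated vertices. By Whitehead's lemma [W], it is disconnected or has a cut vertex. We claim that there are $a$ and $Q\subseteq A\setminus\{a^{\pm1}\}$ such that:

> (∗) Some edge leaves $Q$, and every edge leaving $Q$ ends at $a^{-1}$.

If the graph is connected, call a cut vertex $a^{-1}$. Let $Q$ be the vertex set of a component of its complement that does not contain $a$.

If the graph is disconnected, some component is not closed under inversion. Otherwise the edges $\{z_i^{-1},z_{i+1}\}$ would put all the letters in one component. Choose a component and a letter $a$ such that the component contains $a^{-1}$ but not $a$. Let $Q$ consist of its vertices other than $a^{-1}$. This proves the claim.

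Rotate $w$ into the form $\prod_j y_ja^{k_j}$, where the $y_j$ are letters other than $a^{\pm1}$. By (∗):

- if $y_j^{-1}\in Q$, then $k_j\le0$;
- if $y_{j+1}\in Q$, then $k_j\ge0$;
- if exactly one of these two letters lies in $Q$, then $k_j\ne0$.

Put $\delta_j=\varepsilon(y_{j+1})-\varepsilon(y_j^{-1})$ and $w'=\prod_j y_ja^{k_j-\delta_j}$. If $\delta_j\ne0$, then $k_j$ has the sign of $\delta_j$, so one letter is deleted from that block. The operation $\theta_{a,Q}$ restores it. If $\delta_j=0$, then either neither letter lies in $Q$, or both do and $k_j=0$. In both cases $\theta_{a,Q}$ inserts nothing there. Hence $\theta_{a,Q}(w')=w$, and so $w'$ is primitive.

A new adjacency $y_jy_{j+1}$ appears in $w'$ only when $\delta_j\ne0$, which forces $y_{j+1}\ne y_j^{-1}$. So $w'$ is cyclically reduced. An edge leaving $Q$ comes from a block with $\delta_j\ne0$, so $|w'|<|w|$. Now apply the induction hypothesis to $w'$. ∎

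*Proof of Proposition 6.1.* By Lemma 6.2, we must decide whether $R$ meets $\mathcal L$. Compute a homomorphism $\mu:A^*\to\mathcal M$ to a finite monoid, and a subset $\mathcal M_0\subseteq\mathcal M$, with $R=\mu^{-1}(\mathcal M_0)$. It suffices to compute $\mu(\mathcal L)$.

For a function $f:A\times A\to\mathcal M$, put
$$\hat f(z_1\cdots z_n)=f(z_1,z_2)f(z_2,z_3)\cdots f(z_n,z_1).$$
The function $f_0(x,y)=\mu(x)$ satisfies $\hat f_0=\mu$ on nonempty words. For $\theta=\theta_{a,Q}$, define
$$(\theta^*f)(x,y)=\begin{cases}f(x,y)&\text{if }e=0,\\ f(x,a^e)\,f(a^e,y)&\text{if }e=\pm1,\end{cases}\qquad\text{where } e=\varepsilon(y)-\varepsilon(x^{-1}).$$
Then $\hat f(\theta(w))=\widehat{\theta^*f}(w)$ for every nonempty word $w$.

There are finitely many functions $f$ and finitely many operations $\theta$. So we can compute the smallest set $\mathcal O$ of functions that contains $f_0$ and is closed under every $\theta^*$. Then
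$$\mu(\mathcal L)=\{f(x,x):f\in\mathcal O,\ x\in A\}.\qquad∎$$

## 7. The uniform bounds are necessary

Let $a,b$ be distinct elements of $\mathcal A$.

**Proposition 7.1.** Let $f:\mathbb N\to[4,\infty)$ tend to infinity. There is an infinite reduced word with increasing prefixes $1=u_0,u_1,u_2,\dots$, satisfying $d(u_{i-1},u_i)\le f(i)$, such that
$$\Sigma=\{u_i:i\ge0\}\qquad\text{and}\qquad H=\langle\,u_i\,ba^2b\,u_i^{-1}:i\ge0\,\rangle$$
satisfy $\operatorname{Sub}(\Sigma)=\operatorname{Sub}(H)=F$, but neither is spectrally rigid. The Stallings graph of $H$ is a ray with a loop of length four attached at each $u_i$.

*Proof.* Call a word *balanced* if it contains as many letters $a^{\pm1}$ as letters $b^{\pm1}$. Every reduced word is a subword of a balanced reduced word that begins and ends with $a$. To see this, first pad it so that it begins and ends with $a$, and then append a suitable $b^pa^q$ with $p,q\ge1$.

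Since $f\to\infty$, we can choose balanced reduced words $w_1,w_2,\dots$, each beginning and ending with $a$, so that $|w_i|\le f(i)$ and every reduced word occurs in some $w_i$. Indeed, place the padded words at sufficiently late indices and use $ab^2a$ at all other indices. Put $u_i=w_1\cdots w_i$. Each $u_i$ is cyclically reduced and balanced.

Take the ray labelled $w_1w_2\cdots$ and attach a loop labelled $ba^2b$ at each $u_i$. This graph is folded, so it is the Stallings graph of $H$. Thus $\operatorname{Sub}(\Sigma)=\operatorname{Sub}(H)=F$. Every immersed circuit in the graph is made of whole arcs $w_i^{\pm1}$ and whole attached loops, so its label is balanced.

Give the petals $a,b$ of the rose the lengths $(1,2)$ or $(2,1)$, and give all other petals length $1$. These two distinct points of $\mathrm{cv}_N$ agree on all balanced cyclically reduced words, hence on $\Sigma$ and on $H$. ∎

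Since $F$ itself is rigid, no criterion depending only on subwords can extend Theorem 1 to all subsets, or even to all subgroups.
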